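\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Hs}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\WF}{\mathrm{WF}_A}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Crossing Symmetry for Form Factors and Amplitudes\\
with Any Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The form factor axioms of integrable field theory postulate that a shift of
rapidities by $i\pi$ turns incoming particles into outgoing ones. We derive
this rule from locality, for clusters of arbitrarily many particles, both for
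form factors and for the $S$-matrix. The proof applies to massive theories
with the Bisognano--Wichmann property in any dimension, integrable or not.
An amplitude at rapidity $t$ and the crossed quantity are the two halves of
one distribution in $w=\pm e^{-t}$, and we show that $dw$ is not in its
analytic wave front set. The two halves are therefore sums of boundary values
of the same finitely many analytic functions on the complex mass shell, and
each half determines the other near infinite rapidity.
\end{abstract}

\section{Introduction}

Khoroshkin, Lebedev and Pakuliak \cite{KLP} realized the
Zamolodchikov--Faddeev operators of the $SU(2)$-invariant Thirring model as
intertwiners for the central extension of the Yangian double. Their aim was
to compute form factors as traces. In their Proposition 1 an intertwiner and
its dual differ by a shift of the spectral parameter by $\hbar$, and in the
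Thirring model $\hbar=-\pi i$. This shift expresses crossing symmetry:
continuation of a rapidity by $i\pi$ turns an incoming particle into an
outgoing antiparticle. The reading of such traces as matrix elements of local
operators \cite{KLP,L} rests on the form factor axioms \cite{KW,S}, in which
crossing for any number of particles is a postulate. Does it follow from
locality? The question is not special to integrable models.

Bros, Epstein and Glaser proved crossing for $2\to2$ amplitudes in 1965
\cite{BEG1}, and Bros treated $2\to3$ processes \cite{Br}. For more particles
it is known that an amplitude is, near each physical point, a finite sum of
boundary values of analytic functions \cite{BEG2}. This local result does not
connect different channels. Mizera obtained crossing at all multiplicities in
planar perturbation theory \cite{Mi}. Caron-Huot, Giroux, Hannesdottir and
Mizera \cite{CGHM} observed that a multiparticle amplitude should in general
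continue to a product of several factors $S$ and $S^*$. Assuming analyticity,
they conjectured crossing equations for clusters of particles and proved them
at tree level.

For form factors, Schroer proposed that crossing originates in the modular
structure of wedge algebras, and stressed that a general derivation was
missing \cite{Sch}. Niedermaier used this structure to argue for the cyclic
equation, in which one particle is moved, in two-dimensional theories
\cite{N}. In the scalar models built from the Zamolodchikov--Faddeev algebra
the form factor axioms are theorems \cite{BC}. That proof uses
wedge-localized fields which create exact particle states. In theories with
particle production such fields have bad domain properties \cite{BBS}. As far
as we know, no nonperturbative proof of crossing for clusters of arbitrary
size has been given.

We give such a proof here. Let $\xi,\phi$ be Fock vectors of two incoming
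groups of particles and $\xi',\phi'$ those of two outgoing groups. Boost
$\xi$ and $\xi'$ by a large rapidity $t$. In an asymptotically complete
theory the relation in question, which is of the type conjectured in
\cite{CGHM}, is
\begin{equation}\label{cross}
\big\langle \xi'_t\cdot\phi',\;S(\xi_t\cdot\phi)\big\rangle
\ \xrightarrow{\ t\to t+i\pi\ }\
\big\langle S^*\bar\xi_t\cdot S^*\phi',\;
S^*\big(S\bar\xi'_t\cdot S\phi\big)\big\rangle .
\end{equation}
The dot is the product in Fock space and the bar denotes antiparticles. If
each group is a single particle, only the middle factor $S^*$ survives, as in
\cite{BEG1}.

Place the left side of \eqref{cross} at $w=e^{-t}$ and the right side at
$w=-e^{-t}$. Together they form one distribution $u(w,p)$, where $p$ denotes
the momenta before the boost. Our theorem says that
\[
dw\notin\WF(u),
\]
where $\WF$ is the analytic wave front set. The same holds for form factors.
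No analyticity and no asymptotic completeness are assumed. There are three
consequences.
\begin{itemize}
\item The amplitude is a finite sum of boundary values of analytic functions,
each of which continues along a crossing path on the complex mass shell.
Their boundary values at the other end add up exactly to the crossed
quantity.
\item If the amplitude itself can be continued along the path at fixed real
$p$, it arrives exactly at the crossed quantity.
\item For smooth wave packets, crossing holds to all orders in $e^{-t}$.
\end{itemize}

The proof does not try to create particle states exactly from a wedge. It
creates them approximately, by operators of norm $e^{CR}$ localized at depth
$R$ in the wedge. Such norms would normally spoil every estimate. But a
relative boost by $t$ puts operators in opposite wedges at distance of order
$Re^{t/2}$, and the cluster theorem then outweighs the norms. The description
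of analyticity by Gaussian wave packets is due to Bros, Iagolnitzer and Stapp
\cite{IS,I}. Products of states without reference to their particle content
appear in Buchholz's theory of massless waves \cite{Bu}. Creating one vector
from both wedges is a device of wedge-local scattering theory \cite{Du}.

Section 2 fixes the assumptions. Sections 3 and 4 construct the wedge
operators and the product of a fast and a slow state. The theorem is proved
in section 5 and its consequences in section 6. Section 7 returns to the form
factor axioms. Two estimates are left to the Appendix.

\section{Local Algebras and Scattering States}

In Minkowski space of dimension $d\ge2$ put $x_\pm=(x^0\mp x^1)/2$ and
$p_\pm=p^0\pm p^1$, so that $px=p_+x_++p_-x_--p_\perp x_\perp$. Let
\[
W_R=\{x_+>R,\ x_-<-R\},\qquad W=W_0 .
\]
Thus $W$ is the left wedge and $-W$ is the right wedge.

A theory is a net of von Neumann algebras $\A(O)$ on a Hilbert space $\Hs$,
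commuting for spacelike separated regions. The algebra of an unbounded region
is generated by those of its bounded subregions. We assume the following.
\begin{itemize}
\item[(A1)] The net is covariant under a continuous unitary representation of
the Poincar\'e group, with translations $U(x)=e^{iPx}$. There is an invariant
unit vector $\Om$, cyclic for the local operators.
\item[(A2)] On $\Om^\perp$ the spectrum of $P$ lies in
$\{p^0>0,\ p^2\ge m^2\}$ for some $m>0$.
\item[(A3)] Let $\La_t=e^{itK}$ be the boost which multiplies $p_\pm$ by
$e^{\pm t}$. The modular operator of $(\A(W),\Om)$ is $e^{2\pi K}$. The
modular conjugation $J$ acts on the net and on the translations as the
reflection $(x_\pm,x_\perp)\mapsto(-x_\pm,x_\perp)$.
\end{itemize}
Assumption (A3) is the Bisognano--Wichmann property. It holds for nets
generated by Wightman fields \cite{BW}; see \cite{Mu} for a derivation in
massive theories without fields. We write
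\[
\omega(X)=\langle\Om,X\Om\rangle,\qquad X(x)=U(x)XU(-x),\qquad
X_t=\La_tX\La_{-t}.
\]
The map $X\mapsto X_t$ moves localization regions by
$x_\pm\mapsto e^{\mp t}x_\pm$. The operator $J$ commutes with $\La_t$ and
$P_\pm$, and
\begin{equation}\label{tomita}
X^*\Om=J\La_{-i\pi}X\Om,\qquad X\in\A(W).
\end{equation}

We need the cluster theorem for wedges \cite{F}. If $Y$ is localized in
$\{x_+<a_+,\ x_->a_-\}$ and $X$ in $\{x_+>a_++\alpha,\ x_-<a_--\beta\}$, with
$\alpha,\beta>0$, then
\begin{equation}\label{cluster}
|\omega(XY)-\omega(X)\omega(Y)|\le e^{-2m\sqrt{\alpha\beta}}\,\|X\|\,\|Y\| .
\end{equation}
Indeed, take $a=0$ and write $X$ as the translate of $X^0\in\A(W)$ by
$(\alpha,-\beta)$. Analytic continuation in the boost gives
\[
\omega(YX)=\langle e^{-\pi K/2}Y^*\Om,\
e^{-\alpha P_+-\beta P_-}e^{\pi K/2}X^0\Om\rangle .
\]
The vectors $e^{-\pi K/2}Y^*\Om$ and $e^{\pi K/2}X^0\Om$ have norms at most
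$\|Y\|$ and $\|X\|$, and $\alpha P_++\beta P_-\ge2m\sqrt{\alpha\beta}$ on
$\Om^\perp$.

A particle is described by an isolated mass shell $p^0=E(\vec p)$, with
spectral projection $\Pi$, and a local operator $A$ with $\|A\|\le1$. Its
wave packets are the vectors $f(\vec P)\Pi A\Om$, $f\in C_c^\infty$.
Different particles may have different $\Pi$ and $A$, and any spin of a Bose
particle is allowed.

For packets $f_1,\dots,f_n$ with disjoint velocity supports, Haag--Ruelle
theory \cite{He,Ar} gives incoming and outgoing states. They are Poincar\'e
covariant and have the scalar products of Fock space. Up to an error
$O(|T|^{-\infty})$ as $T\to\mp\infty$, they equal
\begin{equation}\label{HR}
A_1^T\cdots A_n^T\,\Om .
\end{equation}
Here $\|A_j^T\|$ grows at most polynomially. The operator $A_j^T$ is
localized in $T\mathcal V_j$, where $\mathcal V_j$ is any fixed neighbourhood
of the set of vectors $p/p^0$ with $\vec p\in\mathrm{supp}f_j$. The operator
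$J$ maps incoming states to outgoing states of the antiparticles, with
$p_\perp$ reversed.

\section{Wedge Operators}

Fix $b>1$, and let $\Hs_b$ be the spectral subspace on which
$b^{-1}<P_\pm<b$. Constants denoted by $C'$ depend only on $b$ and $m$ and
may change from line to line. For a vector $\Xi$ and $R\ge1$ put
\begin{align*}
\ep_\Xi(R)&=\min\big\{\|A\Om-\Xi\|:\
A\in\A(\{|x_\pm|<R\}),\ \|A\|\le e^R\big\},\\
\delta_\Xi(R)&=e^{-R}+\sum_{k\ge0}2^kR\;\ep_\Xi(2^kR).
\end{align*}
The minimum exists by weak compactness, and $\ep_{J\Xi}=\ep_\Xi$.

Let $\D$ consist of $\Om$ and of all $\Xi\in\Hs_b$ with $\|\Xi\|\le1$ and
$\ep_\Xi(R)=O(R^{-\infty})$. This set is invariant under $J$ and under
translations. It contains multiples of the vectors $f(P)A\Om$, with $A$ local
and $f\in C_c^\infty(\{b^{-1}<p_\pm<b\})$. Hence it is total in
$\Hs_b^0=\mathbb C\Om\oplus\Hs_b$. By \eqref{HR} it also contains the
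normalized incoming and outgoing states whose total momenta lie in this
range.

\stm{Proposition 1.} {\it There is a constant $C=C(b)$ with the following
property. For every $\Xi\in\D$ and $R\ge1$ there are $A\in\A(W_R)$ and an
entire function $\kappa$ such that
\begin{equation}\label{kappa}
\|A\|\,|\kappa(s-iy)|\le e^{CR-Rs^2},\qquad s\in\mathbb R,\quad 0\le y\le\pi,
\end{equation}
and such that the entire family
$B(\zeta)=\int\kappa(s-\zeta)A_s\,ds\in\A(W)$ and the vector $\Xi_R=B(0)\Om$
satisfy}
\begin{equation}\label{approx}
\|\Xi_R-\Xi\|\le C\big(R\,\ep_\Xi(R)+e^{-R}\big),\qquad
B(\zeta+t)=B(\zeta)_t,\qquad B(i\pi)^*\Om=J\Xi_R .
\end{equation}

The idea is to translate a local approximation of $\Xi$ into the wedge, and
then to undo the effect on the vector by further translations which also
point into the wedge. This uses the following lemma, proved in the Appendix.

\stm{Lemma 1.} {\it There is $C_1=C_1(b)$ such that for every $R\ge1$ there
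is $\mu\in L^1(0,\infty)$, with $\|\mu\|_1\le e^{C_1R}$, whose transform
$v(p)=\int\mu(y)e^{iyp}dy$ satisfies}
\[
|v(p)|\le C_1\sqrt R\quad(p\ge0),\qquad
|v(p)-e^{-2iRp}|\le C_1e^{-R}\quad(b^{-1}\le p\le b).
\]

\noindent{\it Proof of Proposition 1.} For $\Xi=\Om$ take $A=1$ and
$\kappa(s)=\sqrt{R/\pi}\,e^{-Rs^2}$, so that $B(\zeta)=1$.

Otherwise let $A^0$ realize $\ep_\Xi(R)$, and put
$\vartheta=R\ep_\Xi(R)+e^{-R}$. Define
\[
A=\int_0^\infty\!\!\int_0^\infty\mu(y)\overline{\mu(y')}\,
A^0(x)\,dy\,dy',\qquad x_+=2R+y,\quad x_-=-2R-y',\quad x_\perp=0 .
\]
Then $A\in\A(W_R)$, $\|A\|\le e^{(2C_1+1)R}$, and
\[
A\Om=v(P_+)\overline{v(P_-)}\,e^{2iR(P_+-P_-)}A^0\Om .
\]
The multiplier is bounded by $C_1^2R$ on the whole spectrum and equals
$1+O(e^{-R})$ on $\Hs_b$. Hence $\|A\Om-\Xi\|\le C'\vartheta$.

By \eqref{tomita}, $\|e^{\pi K}A\Om\|\le\|A\|$. Fix $L\ge4$ with
$\pi L/2\ge2C_1+2$. The spectral component of $\Xi$ with $K>LR/2$ then has
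norm at most $C'\vartheta$. The same argument applied to $J\Xi$ gives this
bound for the component with $K<-LR/2$. Now take
\begin{equation}\label{sinc}
\kappa(s)=\frac{\sin LRs}{\pi s}\,e^{-Rs^2}.
\end{equation}
This function satisfies \eqref{kappa} for a suitable $C$. Its transform
$\hat\kappa(\nu)=\int\kappa(s)e^{i\nu s}ds$ is the indicator function of
$[-LR,LR]$ convolved with a Gaussian density of variance $2R$. Thus
$0\le\hat\kappa\le1$, and $1-\hat\kappa(\nu)\le2e^{-R}$ for $|\nu|\le LR/2$.
Since $\Xi_R=\hat\kappa(K)A\Om$, the first relation in \eqref{approx}
follows.

The second relation is a change of variable. It gives
$B(\zeta)\Om=\La_\zeta\Xi_R$ by analytic continuation, and the third then
follows from \eqref{tomita}. \hfill$\square$

\medskip
We keep this $C$ fixed. Call $B$ a {\it left operator of depth $R$} if
\begin{equation}\label{deep}
B=\int g(s)A_s\,ds,\qquad A\in\A(W_R),\qquad \|A\|\,|g(s)|\le e^{2CR-Rs^2}.
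\end{equation}
Call $Y$ a {\it right operator of depth $R$} if $JYJ$ is a left one.
Proposition 1 supplies four such operators:
\begin{equation}\label{four}
\begin{array}{l|cc}
 &\text{creating }\Xi_R&\text{creating }J\Xi_R\\ \hline
\text{left}&B(0)&B(i\pi)^*\\
\text{right}&JB(i\pi)^*J&JB(0)J
\end{array}
\end{equation}
Because of the factor 2 in \eqref{deep}, the operators supplied at any scale
$R'\in[R,2R]$ also have depth $R$.

\section{Product of a Fast and a Slow State}

After a large relative boost, left and right operators create independent
states, in spite of their large norms.

\stm{Lemma 2.} {\it There is $t_0=t_0(b,m)$ such that for $t\ge t_0$,
$R\ge1$, all left operators $B,\tilde B$ and all right operators
$Y,\tilde Y$ of depth $R$,}
\begin{equation}\label{factor}
\big|\langle B_tY\Om,\tilde B_t\tilde Y\Om\rangle
-\langle B\Om,\tilde B\Om\rangle\langle Y\Om,\tilde Y\Om\rangle\big|
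\le e^{-2R}.
\end{equation}

\noindent{\it Proof.} Each operator has norm at most $2e^{2CR}$. Restrict the
integrals \eqref{deep} to $|s|\le\sigma$, where $\sigma\ge1$. This changes
each operator by at most $e^{(2C-\sigma^2)R}$, and the left side of
\eqref{factor} by at most $64e^{(8C-\sigma^2)R}$. Fix $\sigma$ so that this
is at most $\frac12e^{-2R}$ for all $R\ge1$.

The truncated operators are localized as follows:
\begin{equation}\label{regions}
B_t,\tilde B_t:\ \ \{x_+>0,\ x_-<-e^{t-\sigma}R\},\qquad
Y,\tilde Y:\ \ \{x_+<-e^{-\sigma}R,\ x_->0\}.
\end{equation}
The first scalar product in \eqref{factor} is therefore
$\omega\big((B^*\tilde B)_t\,Y^*\tilde Y\big)$. By \eqref{cluster} it
factorizes up to an error
\[
16\,e^{8CR}\exp(-2mRe^{t/2-\sigma}).
\]
For large $t$ this is at most $\frac12e^{-2R}$, for all $R\ge1$.
\hfill$\square$

\medskip
Expanding the square of the norm, we obtain
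\begin{equation}\label{compare}
\|B_tY\Om-\tilde B_t\tilde Y\Om\|\le
\|B\Om\otimes Y\Om-\tilde B\Om\otimes\tilde Y\Om\|+2e^{-R}.
\end{equation}

\stm{Proposition 2.} {\it After increasing $t_0(b,m)$, for each $t\ge t_0$
there is an isometry
\[
\Hs_b^0\otimes\Hs_b^0\to\Hs,\qquad \Xi\otimes\Phi\mapsto[\Xi,\Phi]^\inn_t,
\]
strongly continuous in $t$, with the following properties.
\begin{itemize}
\item[\rm(i)] Let $\Xi,\Phi\in\D$ and
$\delta=\delta_\Xi(R)+\delta_\Phi(R)\le1$. For all left operators $B$ and
right operators $Y$ of depth $R$,
\[
\|B_tY\Om-[\Xi,\Phi]^\inn_t\|\le
\|B\Om\otimes Y\Om-\Xi\otimes\Phi\|+C'\delta .
\]
\item[\rm(ii)]
$U(x)[\Xi,\Phi]_t^\inn=[\La_{-t}U(x)\La_t\Xi,\ U(x)\Phi]_t^\inn$, and
$[\Xi,\Om]^\inn_t=\La_t\Xi$.
\item[\rm(iii)] If $\Xi$ and $\Phi$ are incoming states, then
$[\Xi,\Phi]^\inn_t$ is the incoming state of the particles of $\La_t\Xi$
together with those of $\Phi$.
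\end{itemize}}

\noindent{\it Proof.} For $\Xi,\Phi\in\D$ take from \eqref{four} a left
operator $B^R$ creating $\Xi_R$ and a right operator $Y^R$ creating $\Phi_R$.
Put $V_R=B^R_tY^R\Om$.

By \eqref{approx} and \eqref{compare}, $\|V_R-V_{R'}\|=O(R^{-\infty})$ for
$R\le R'\le2R$, uniformly in $t\ge t_0$. So $V_R$ converges as $R\to\infty$,
and we call the limit $[\Xi,\Phi]_t^\inn$. By \eqref{compare} it does not
depend on the choices. By \eqref{factor} these limits have the scalar
products of the vectors $\Xi\otimes\Phi$, so they define an isometry.

Summing \eqref{compare} over the scales $2^kR$ gives
$\|V_R-[\Xi,\Phi]^\inn_t\|\le C'\delta$. One more application of
\eqref{compare} gives (i).

Translating some of the operators by a fixed $x$ changes the separations in
\eqref{regions} by bounded amounts. The error in \eqref{factor} then still
tends to zero as $R\to\infty$. Comparing $U(x)V_R$ with the approximations
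for the translated vectors gives the first part of (ii). For the second part
take $Y^R=1$.

For (iii), note that every particle of $\Xi$ or $\Phi$ has $p_\pm<b$ and
$p_+p_-\ge m^2$. At time $-T$ a particle of momentum $p$ is at
$x_\pm=-Tp_\mp/(p_++p_-)$. Put
\[
c=m^2/4b^2,\qquad \gamma=2e^{-2t}b^2/m^2 .
\]
The products \eqref{HR} at time $-T$ give operators $X^T$ for $\La_t\Xi$ and
$Z^T$ for $\Phi$, of polynomial norm, localized as follows:
\[
X^T:\ \{x_+>-\gamma T,\ x_-<-(1-\gamma)T\},\qquad
Z^T:\ \{x_+<-cT,\ x_->-(1-c)T\}.
\]
For $\gamma<c$ the vector $X^TZ^T\Om$ tends to the joint incoming state.

Take $T=MR$ with $cM\ge e^{-\sigma}$. Let $t$ be so large that
$e^{t-\sigma}\ge M$ and $\gamma\le\min(c/2,\ e^{-\sigma}/2M)$. Then $X^T$ and
the truncated $B^R_t$ are separated from $Z^T$ and the truncated $Y^R$ as in
\eqref{cluster}, with
\[
\alpha=e^{-\sigma}R/2,\qquad \beta=cMR/2 .
\]
Choose $M$ so that $2m\sqrt{\alpha\beta}\ge(8C+1)R$, and then choose $t_0$.
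As in Lemma 2, all scalar products between $V_R$ and $X^TZ^T\Om$ factorize up
to $o(1)$. Both tensor products of vectors tend to $\La_t\Xi\otimes\Phi$.
Hence $V_R$ and $X^TZ^T\Om$ have the same limit. \hfill$\square$

\medskip
Define the outgoing product by
\[
[\Xi,\Phi]^\out_t=J\,[J\Xi,J\Phi]^\inn_t .
\]
It satisfies (i) with $B$ a right operator and $Y$ a left operator. It also
satisfies (ii), and (iii) for outgoing states.

\stm{Remark.} The products are defined on all of $\Hs_b^0\otimes\Hs_b^0$. In
particular the incoming product of two {\it outgoing} states makes sense. If
the theory is asymptotically complete, it is obtained by expanding both
states in incoming states and using (iii).

\section{The Crossing Relation}

Put $w_0=e^{-t_0}$. For $0<|w|<w_0$ let $t=-\log|w|$. Given
$\Xi,\Phi,\Xi',\Phi'\in\D$, define
\begin{equation}\label{Sdef}
\mathcal S(w)=\begin{cases}
\big\langle[\Xi',\Phi']^\out_t,\ [\Xi,\Phi]^\inn_t\big\rangle,&w>0,\\[2pt]
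\big\langle[J\Xi,\Phi']^\inn_t,\ [J\Xi',\Phi]^\out_t\big\rangle,&w<0 .
\end{cases}
\end{equation}
Given also $X\in\A(-W)$ with $\|X\|\le1$, define
\begin{equation}\label{Fdef}
\mathcal F(w)=\begin{cases}
\big\langle\Phi',\ X[\Xi,\Phi]^\inn_t\big\rangle,&w>0,\\[2pt]
\big\langle[J\Xi,\Phi']^\inn_t,\ X\Phi\big\rangle,&w<0 .
\end{cases}
\end{equation}
If $\Xi,\Phi$ are incoming and $\Xi',\Phi'$ are outgoing states, then for
$w>0$ these are a general $S$-matrix element and a general form factor. Under
asymptotic completeness the Remark above turns the two lines of \eqref{Sdef}
into the two sides of \eqref{cross}.

\stm{Proposition 3.} {\it Let $\delta$ be the sum of $\delta_\Psi(R)$ over
the vectors $\Psi$ entering \eqref{Sdef}, and suppose that $\delta\le1$.
There is a function $G$, analytic for $\im w<0$ and continuous up to
$\mathbb R\setminus\{0\}$, such that
\[
|G|\le C'e^{2CR},\qquad |G(w)-\mathcal S(w)|\le C'\delta\quad(0<|w|<w_0).
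\]
The same holds for $\mathcal F$.}

\medskip
\noindent{\it Proof.} Let $B(\zeta)$ and $B'(\zeta)$ be the families of
Proposition 1 for $\Xi$ and $\Xi'$. Put
\[
Z(\zeta)=J\,B'(\bar\zeta+i\pi)\,J .
\]
This family is analytic in $\zeta$. It lies in $\A(-W)$, so it commutes with
$B(\zeta)$. For $w=e^{-\zeta}$ with $0\le\im\zeta\le\pi$ define
\begin{equation}\label{G}
G(w)=\langle Z(\zeta)^*\Phi'_R,\ B(\zeta)\Phi_R\rangle
=\langle B(\zeta)^*\Phi'_R,\ Z(\zeta)\Phi_R\rangle .
\end{equation}
The bound on $G$ follows from \eqref{kappa} and \eqref{approx}. By
\eqref{four}, each of $\Phi_R$ and $\Phi'_R$ is created from the vacuum both
by a left and by a right operator of depth $R$.

For $\zeta=t$ use the first expression in \eqref{G}. Here $B(t)$ is the boost
of a left operator creating $\Xi_R$, and $Z(t)^*=(JB'(i\pi)^*J)_t$ is the
boost of a right operator creating $\Xi'_R$. By Proposition 2(i), up to
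errors of norm $C'\delta$,
\[
B(t)\Phi_R\approx[\Xi,\Phi]^\inn_t,\qquad
Z(t)^*\Phi'_R\approx[\Xi',\Phi']^\out_t .
\]

For $\zeta=t+i\pi$ use the second expression. Now $B(t+i\pi)^*$ is the boost
of a left operator creating $J\Xi_R$, and $Z(t+i\pi)=(JB'(0)J)_t$ is the
boost of a right operator creating $J\Xi'_R$. With the same accuracy,
\[
B(t+i\pi)^*\Phi'_R\approx[J\Xi,\Phi']^\inn_t,\qquad
Z(t+i\pi)\Phi_R\approx[J\Xi',\Phi]^\out_t .
\]
This proves the claim for $\mathcal S$. For $\mathcal F$ replace $Z(\zeta)$
by $X$ in \eqref{G}. \hfill$\square$

\medskip
We now pass to sharp momenta. Let each of $\Xi,\Phi,\Xi',\Phi'$ be the vacuum
or an incoming or outgoing state of any number of particles. Use wave
functions $f_j$ in the unprimed states and $\bar f_j$ in the primed ones.
Then $\mathcal S$ and $\mathcal F$ are linear in every $f_j$ and are bounded
by $\prod_j\sup|f_j|$.

Let $p=(\vec p_1,\dots,\vec p_n)$ collect all momenta before the boost. Let
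$\U$ be the open set of those $p$ for which, in each nonempty group, the
velocities are distinct and the total momentum satisfies $b^{-1}<p_\pm<b$.
Every configuration with distinct velocities within each group belongs to
$\U$ for some $b$. By the kernel theorem, $\mathcal S$ and $\mathcal F$ each
define a distribution
\[
u(w,p)\quad\text{on}\quad(-w_0,w_0)\times\U .
\]
There is no ambiguity at $w=0$, since $\mathcal S$ and $\mathcal F$ are
bounded functions of $w$.

We use the Bros--Iagolnitzer characterization of the analytic wave front set
\cite{I,Sj}. A covector $(\bar x,\bar\xi)$ is not in $\WF(u)$ if and only if,
for a cutoff $\chi$ equal to 1 near $\bar x$ and some $c>0$,
\begin{equation}\label{FBI}
\int u(x)\chi(x)\,e^{-\la|x-y|^2-i\la\xi\cdot x}\,dx=O(e^{-c\la}),
\qquad\la\to\infty,
\end{equation}
uniformly for $(y,\xi)$ near $(\bar x,\bar\xi)$. With this convention a
boundary value from the half-plane $\im w<0$ has only negative multiples of
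$dw$ in its wave front set.

\stm{Theorem.} {\it Assume {\rm(A1)--(A3)}. Let $u$ be the kernel of
\eqref{Sdef} or of \eqref{Fdef}, with any numbers of particles in the groups.
Then at every point of $(-w_0,w_0)\times\U$, including the points with
$w=0$,}
\[
dw\notin\WF(u).
\]

The proof needs the localization of Gaussian scattering states, which is
established in the Appendix.

\stm{Lemma 3.} {\it Let $\bar p\in\U$. There are cutoffs $0\le\chi_j\le1$,
equal to 1 near the components of $\bar p$, and constants $C_2,c>0$ with the
following property. Let $\Psi$ be any of the states above, formed with
\begin{equation}\label{gauss}
f_j(\vec p_j)=\chi_j(\vec p_j)\,
e^{-\la|\vec p_j-\vec q_j|^2-i\la\vec\eta_j\cdot\vec p_j}.
\end{equation}
Then $\delta_\Psi(C_2\la)=O(e^{-c\la})$ as $\la\to\infty$, uniformly for $q$
near $\bar p$ and $|\eta|\le1$.}

\medskip
\noindent{\it Proof of the Theorem.} Fix a point $(\bar w,\bar p)$. Form
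$\mathcal S$ with the wave functions \eqref{gauss}, and apply Proposition 3
with $R=C_2\la$. We obtain a function $G$, analytic in the lower half-plane,
with
\[
|G|\le e^{C_3\la},\qquad
G-\mathcal S=O(e^{-c\la})\quad\text{for }0<|w|<w_0 .
\]
Let $\chi_0\in C_c^\infty(-w_0,w_0)$ equal 1 within distance $2r$ of
$\bar w$. For $|w_1-\bar w|\le r$, $1\le\xi\le3$ and a constant $M\ge1$,
consider
\[
I=\int\chi_0(w)\,e^{-M\la((w-w_1)^2+i\xi w)}\,\mathcal S(w)\,dw .
\]
Replacing $\mathcal S$ by $G$ changes $I$ by $O(e^{-c\la})$. Then replacing
$\chi_0$ by 1 changes it by $O(e^{C_3\la-M\la r^2/2})$. In the remaining
integral, move the contour to $\im w=-\xi/2$. This bounds it by
$O(e^{C_3\la-M\la/4})$.

For $M$ large, $I$ is therefore exponentially small in $\la$, uniformly in
$w_1,\xi,q,\eta$. But $I$ is the integral \eqref{FBI} in the coordinates
$(\sqrt M\,w,p)$, at the covector $(\sqrt M\,\xi,\eta)$. These covectors fill
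a neighbourhood of a positive multiple of $dw$. The proof for $\mathcal F$ is
the same. \hfill$\square$

\section{Analytic Continuation}

First we remove the momentum conserving $\delta$-function from the
$S$-matrix. Let $k$ be the total momentum of $\Xi$ minus that of $\Xi'$,
before the boost. Let $l$ be the total momentum of $\Phi'$ minus that of
$\Phi$. By Proposition 2(ii), for both signs of $w$ the kernel of
$\mathcal S$ is annihilated by the $d$ functions
\begin{equation}\label{Sigma}
k_+-w\,l_+,\qquad l_--w\,k_-,\qquad k_\perp-l_\perp .
\end{equation}
Suppose that there is at least one fast and one slow particle. Near $w=0$
these functions and $w$ can then be completed to a real analytic system of
coordinates. Hence $u$ is a $\delta$-function of \eqref{Sigma} times a
distribution $u_\Sigma$ on their common zero set $\Sigma$. For $w>0$, $u_\Sigma$
is $w$ times the usual amplitude, up to the normalization of the states.

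The integral \eqref{FBI} for $u$, centred on $\Sigma$, is the corresponding
integral for $u_\Sigma$. So $dw\notin\WF(u_\Sigma)$. In this section $u$
stands for $u_\Sigma$ or for the kernel of $\mathcal F$, and $p$ for the
coordinates other than $w$. Complex values of these coordinates are on the
complex mass shell, and in the first case they conserve momentum.

\stm{Corollary 1.} {\it Near any point $(0,\bar p)$, the distribution $u$ is
a finite sum of boundary values of functions $u_j$. Each $u_j$ is analytic
for $(w,p)$ near $(0,\bar p)$ with $\im(w,p)\in\Gamma_j$, where $\Gamma_j$ is
an open convex cone containing a vector $(-1,y_j)$. In particular, for real
$p$ near $\bar p$ and small $\rho>0$, the function $u_j$ is analytic along
the path
\[
\big(\rho e^{-i\varphi},\ p+i\rho\sin\varphi\;y_j\big),\qquad0<\varphi<\pi .
\]
The boundary values of the $u_j$ add up to the amplitude for $w>0$ and to the
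crossed quantity for $w<0$.}

\medskip
\noindent{\it Proof.} The set $\WF(u)$ is closed. Near $(0,\bar p)$ it
therefore misses a closed conic neighbourhood $\Gamma_0^*$ of $dw$. Every
nonzero covector $(\xi,\eta)$ which is not a positive multiple of $dw$
satisfies $-\xi+y\cdot\eta>0$ for some $y$. By compactness, the complement of
$\Gamma^*_0$ is covered by finitely many closed convex cones $\Gamma_j^*$,
with $-\xi+y_j\cdot\eta>0$ on $\Gamma_j^*\setminus\{0\}$.

By \cite[Corollary 8.4.13]{H}, $u$ is locally a sum of distributions with
wave front sets in $\WF(u)\cap\Gamma_j^*$. The term with $j=0$ is analytic.
By \cite[Theorem 8.4.15]{H}, the $j$-th term is locally a boundary value from
any slightly smaller subcone of the interior of the dual cone of
$\Gamma_j^*$. That interior contains $(-1,y_j)$. \hfill$\square$

\stm{Corollary 2.} {\it Let $\tilde u$ be a distribution near $(0,\bar p)$,
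with $dw\notin\WF(\tilde u)$ at this point. If $\tilde u=u$ on one side of
$w=0$, then $\tilde u=u$ near $(0,\bar p)$. Thus the amplitude and the
crossed quantity determine each other near this point.

In particular, suppose that the amplitude continues analytically in $w$ to a
lower half-disc, as a distribution in real $p$ near $\bar p$, with growth at
most $|\im w|^{-N}$. Then near $(0,\bar p)$ its boundary value for $w<0$ is
exactly the crossed quantity.}

\medskip
\noindent{\it Proof.} If a distribution vanishes on one side of $w=0$ and its
support contains $(0,\bar p)$, then both $dw$ and $-dw$ belong to its
analytic wave front set at that point \cite[Theorem 8.5.6]{H}. Apply this to
$u-\tilde u$.

For the second statement let $\tilde u$ be the boundary value of the
continuation. In \eqref{FBI} the integration over $p$ costs only a power of
$\la$, while a shift of the $w$-contour gains an exponential factor. So
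$dw\notin\WF(\tilde u)$. \hfill$\square$

\stm{Corollary 3.} {\it For smooth wave functions supported in $\U$ there is
a function $G$, analytic in a lower half-disc, whose boundary value satisfies
\[
G(w-i0)-\mathcal S(w)=O(|w|^\infty),\qquad w\to\pm0 .
\]
The same holds for $\mathcal F$.}

\medskip
\noindent{\it Proof.} The smooth wave front set is contained in the analytic
one. By the Theorem and \cite[Theorem 8.2.12]{H}, the wave front set of the
function $\mathcal S$ contains only negative frequencies. Multiply
$\mathcal S$ by a cutoff and split its Fourier transform at zero. This writes
it near $w=0$ as a boundary value from the lower half-plane plus a smooth
function.

By the Borel--Ritt theorem, the Taylor series of that smooth function is the
asymptotic expansion of a function analytic in a sector containing the closed
lower half-plane. Add this function to the first term. \hfill$\square$

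\section{The Form Factor Axioms in Two Dimensions}

Let $d=2$, and let $X$ be a local operator. One translate of $X$ lies in
$\A(-W)$ and another in $\A(W)$. A translation multiplies the form factors by
an explicit exponential, entire in the rapidities, so we may use either one.

Take $\Phi'=\Om$ in \eqref{Fdef}, and let $\Xi$ and $\Phi$ be incoming
states. For $w>0$ we obtain the vacuum form factor $F$. For $w<0$ we obtain
$\langle\La_tJ\Xi,X\Phi\rangle$, where $J\Xi$ is an outgoing state. The
Theorem thus gives the crossing formula
\begin{equation}\label{ax1}
F(\theta_1+i\pi,\dots,\theta_k+i\pi,\theta_{k+1},\dots,\theta_n)
={}^{\out}\langle\bar\theta_1,\dots,\bar\theta_k|\,X\,|
\theta_{k+1},\dots,\theta_n\rangle^{\inn}
\end{equation}
for all $k$ and $n$, when the first $k$ rapidities are boosted far beyond the
others. It holds unconditionally in the sense of Corollaries 1 and 3. It
holds literally when $F$ has a continuation as in Corollary 2.

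Now conjugate \eqref{Fdef} by $J$. For $X\in\A(W)$ this gives the same
theorem, with outgoing products in place of incoming ones and $-dw$ in place
of $dw$. So $\langle\Om,X[\Xi,\Phi]_t^\out\rangle$ continues under
$t\to t-i\pi$ to the {\it same} matrix element
$\langle\La_tJ\Xi,X\Phi\rangle$. In the same sense as before, we conclude
that
\begin{equation}\label{ax2}
\langle\Om,X[\Xi,\Phi]^\inn_{t+i\pi}\rangle
=\langle\Om,X[\Xi,\Phi]^\out_{t-i\pi}\rangle .
\end{equation}

If the scattering is factorized, the two products are the two orders of the
corresponding Zamolodchikov--Faddeev operators. For one fast particle,
\eqref{ax2} then reads
\[
F(\theta_1+i\pi,\theta_2,\dots,\theta_n)
=F(\theta_2,\dots,\theta_n,\theta_1-i\pi).
\]
This is Smirnov's cyclicity axiom, which in the approach of \cite{KLP,L}
comes from the cyclicity of the trace. Equation \eqref{ax2} is its form for
whole clusters and for theories with particle production.

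\section{Conclusion}

Starting from locality, a mass gap and the Bisognano--Wichmann property, we
have shown that an amplitude or form factor with any number of particles is
joined analytically to its crossed counterpart through the point of infinite
rapidity.

The result has limits. We have not shown that a single analytic function
suffices at fixed real momenta, as it does for $2\to2$ scattering
\cite{BEG1}. Corollary 1 uses finitely many functions and imaginary
displacements of the momenta of order $e^{-t}$. Even within one physical
region, the known general statement for many particles involves such finite
sums \cite{BEG2}. The continuation takes place at large rapidity, and
configurations with equal velocities inside a group are excluded. We have
treated Bose statistics and bounded local operators. The mass gap enters
essentially through \eqref{cluster}.

\appendix
\section{Appendix}

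\subsection{Proof of Lemma 1}

Let $I=[-\log b-1,\ \log b+1]$. Let $\kappa$ be the function \eqref{sinc},
now with $L=2eb+2$. Put
\[
v(e^\theta)=\int_I\kappa(\theta-s)\,V(s)\,ds,\qquad V(s)=\exp(-2iRe^s).
\]
For real $\theta$ we have $|v|\le\|\kappa\|_1\le L\sqrt R$. For
$|\im\theta|\le4$ we have
\[
|v(e^\theta)|\le\exp\big(C'R-R\,\mathrm{dist}(\re\theta,I)^2\big).
\]
Hence $v(p)$ and $v'(p)$ belong to the Hardy space $H^2$ of the upper
half-plane, with norms at most $e^{C'R}$. By the Paley--Wiener theorem, $v$
is the transform of a function $\mu$ on $(0,\infty)$ with
$\|(1+y)\mu\|_2\le e^{C'R}$. The Cauchy--Schwarz inequality gives the bound
on $\|\mu\|_1$.

Now let $|\theta|\le\log b$. Write the sine in $\kappa$ as a difference of
two exponentials. Move the contour for $e^{\pm iLR(s-\theta)}$ to the other
three sides of the rectangle $I\pm i[0,1]$. The pole at $s=\theta$
contributes $V(\theta)$. At $s=\theta+x\pm iy$ the integrand, apart from the
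factor $1/(s-\theta)$, is bounded by
\[
\exp\big(-LRy+R(y^2-x^2)+2ebRy\big)=\exp\big(-Ry(2-y)-Rx^2\big).
\]
On the three sides either $y=1$ or $|x|\ge1$, so this is at most $e^{-R}$.
Hence $|v(e^\theta)-V(\theta)|\le C'e^{-R}$. \hfill$\square$

\subsection{Proof of Lemma 3}

The estimate is a version of the classical bounds for Gaussian wave packets
\cite{IS,I}. Here constants may depend on $\bar p$ and on the operators
$A_j$. Complex conjugation of \eqref{gauss} only changes the sign of $\eta$,
so it suffices to treat one unprimed group.

Let $a_j=(1,\vec v_j)$ be the velocity vectors of its particles at $\bar p$.
Choose $0<\rho<1/4$ so that the balls of radius $2\rho$ about the $a_j$ are
mutually spacelike. We drop the index $j$, write $p$ for a $d$-momentum, and
put
\[
\varepsilon=p^0-E(\vec p),\qquad Q=|\vec p-\vec q|^2+\varepsilon^2 .
\]
Choose $\chi$, and a cutoff $h$ equal to 1 near 0, with supports so small
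that two conditions hold. The support of $\chi(\vec p)h(\varepsilon)$ meets
the spectrum only in the mass shell, and $|\nabla E-\vec v|\le\rho/4$ on it.
Put $A^T=\int g_T(x)A(x)\,dx$, where
\[
g_T(x)=(2\pi)^{-d}\int\chi(\vec p)h(\varepsilon)\,e^{-\la Q+i\Theta}\,dp,
\qquad \Theta=T\varepsilon-px-\la\,\vec\eta\cdot\vec p .
\]
Then $A^T\Om=f(\vec P)\Pi A\Om$ for all $T$. These are Haag--Ruelle operators
for the packet \eqref{gauss}.

Let $|T|\ge4\la/\rho$ and $D=|x-Ta|\ge\rho|T|$. On the support of the
integrand, $\nabla\Theta$ differs by at most $D/2$ from a constant vector
$D\mathbf n$ with $|\mathbf n|=1$. The higher derivatives of $\Theta$ are
$O(D)$. Integration by parts in the direction $\mathbf n$ gives
\begin{equation}\label{poly}
|g_T(x)|\le C_N(\la/D)^N\qquad\text{for all }N .
\end{equation}

Next take a smooth function $0\le\psi\le1$, supported in the interior of
$\{\chi h=1\}$ and equal to 1 near the central on-shell momentum. Deform the
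contour by $p\mapsto p+i\tau\psi(p)\mathbf n$. On the new contour
\[
\im\Theta\ge\tau\psi D/2-O(\tau^2\psi^2|T|),\qquad
\re Q\ge Q(p)-O(\tau^2\psi^2).
\]
Since $|T|$ and $\la$ are $O(D)$, for a small fixed $\tau$ the integrand is
$O(e^{-\la Q(p)-\tau\psi D/4})$. Where $\psi=1$, we use $D\ge4\la$. Where
$\psi<1$, $Q$ is bounded below, for $q$ near $\bar p$. Thus
$g_T(x)=O(e^{-c\la})$.

Take the geometric mean of this bound and \eqref{poly}, and decrease $c$ to
absorb the powers of $\la$. The result is
\[
\int_{|x-Ta|\ge\rho|T|}|g_T(x)|\,dx\le C_Ne^{-c\la}|T|^{-N}
\qquad\text{for all }N .
\]
The same holds for $\partial_Tg_T$, and both functions are uniformly bounded.

For large $\la$, the operators $A^T$ and $\partial_TA^T$ are therefore within
$C_Ne^{-c\la}|T|^{-N}$ of operators of norm $O(|T|^d)$ localized in the ball
of radius $2\rho|T|$ about $Ta$. These balls are mutually spacelike for
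different particles. Since $\partial_TA_j^T\Om=0$, the derivative of
$A_1^T\cdots A_n^T\Om$ is a sum of terms containing a commutator. Its norm is
at most $C_Ne^{-c\la}|T|^{-N}$.

Integrate this from $T=\pm R/3$ to $\pm\infty$, and replace each $A_j^T$ by
its localized approximation. For a suitable $C_2$ we get
\[
\ep_\Psi(R)\le C_Ne^{-c\la}R^{-N}\qquad\text{for }R\ge C_2\la .
\]
Taking $N=2$ and summing over dyadic scales gives
$\delta_\Psi(C_2\la)=O(e^{-c\la})$. \hfill$\square$

\end{document}
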